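\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\tC}{\tilde{C}}
\newcommand{\tV}{\tilde{V}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\len}{\operatorname{length}}

\title[Invariant rational curves on K3 surfaces]{Invariant rational curves on K3 surfaces with finite group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

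\begin{document}

\begin{abstract}
The Yau--Zaslow formula counts the rational curves in an integral linear system on a K3 surface. For a symplectic automorphism $g$ of finite order, Zhan's equivariant version gives a single weighted sum over the invariant curves with rational quotient. We compute the terms of this sum separately, one for each ramification type, with no assumption on the singularities. This determines the representation of a finite symplectic group on the rational curves themselves, and the number of them fixed by each subgroup. If $g$ has order $N=2,3,4$ or $6$, the invariant rational curves are counted by $t/\eta(t^N)^{24/N}$. For order $5$ and for the icosahedral group, the answer involves the Rogers--Ramanujan products.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a complex projective K3 surface and $|L|$ a complete linear system of dimension $n$ on it. We call $|L|$ \emph{integral} if all its members are integral. In that case the number of rational curves in $|L|$, with multiplicities, is the coefficient of $t^n$ in $\prod_{j\ge1}(1-t^j)^{-24}$ \cite{YZ96}, \cite{Bea99}. A finite group $G$ of automorphisms preserving $|L|$ permutes these curves, and we ask how.

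Zhan \cite{Zha21} computed the representation of $G$ on the cohomology of the relative compactified Jacobian of $|L|$. For a symplectic element $g$ the trace is the coefficient of $t^n$ in $t/\eta_g(t)$, where $\eta_g$ is an eta product; for an involution it is $\eta(t)^8\eta(t^2)^8$. See \cite{BG19} and \cite[Appendix B]{BO20} for fixed loci of other groups and in other moduli spaces. This trace does not count invariant rational curves, because curves of higher genus with rational quotient also contribute. In \cite[Example 3]{Zha21} the trace is $52$, while $12$ of the $324$ rational curves are invariant. Here we separate all the contributions.

Let $R$ be the finite scheme of pairs consisting of an integral curve $C\in|L|$ and a birational morphism $\bbp^1\to C$, up to $\operatorname{Aut}\bbp^1$. For integral $|L|$ its length is the Yau--Zaslow number. Put
\[
\phi(q)=\prod_{j\ge1}(1-q^j),\qquad K_{m,a}(q)=\prod_{j\ge0}\frac1{(1-q^{a+mj})(1-q^{m-a+mj})}.
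\]

\begin{thm}\label{table}
Let $g$ be a symplectic automorphism of order $N$ preserving $|L|$. Assume that either
\begin{enumerate}
\item[(a)] $|L|$ is integral, or
\item[(b)] $N\ne1,4$, and $L$ generates $\Pic(S)^g$ and is not the pullback of a line bundle on $S/\langle g\rangle$.
\end{enumerate}
Then the length of the fixed scheme $R^g$ is the coefficient of $t^n$ in the following series, where $q=t^N$ and $K_a=K_{N,a}(q)$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c||c}
$N$ & series\\ \hline\hline
$1,2,3,4,6$ & $\phi(q)^{-24/N}=t/\eta(t^N)^{24/N}$\\
$5$ & $(K_1+tK_2)^2/\phi(q)^4$\\
$7$ & $3(t^2K_1K_2+t^3K_1K_3+t^5K_2K_3)\,\phi(q^7)/\phi(q)^3$\\
$8$ & $2t^4\phi(q^8)^2/\bigl(\phi(q)^3\phi(q^4)\bigr)$
\end{tabular}
\end{center}
\end{thm}

The other statements use local data. Let $H$ be a finite group of symplectic automorphisms of $S$ with cyclic point stabilizers. Choose one point $P$ in each non-free orbit, and let $m_P$ be the order of its stabilizer $H_P$. Choose coordinates $x,y$ at $P$ on which $H_P$ acts by characters $\tau_P,\tau_P^{-1}$. Stabilizers always act by pullback.

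For an $H$-linearization $\ell$ of $L$, put $|\ell|=\bbp(H^0(L)^H)$ and $d=\dim|\ell|$. Every invariant member of $|L|$ lies in exactly one $|\ell|$. The \emph{weight} $w_P\in\{0,\dots,m_P-1\}$ of $\ell$ is defined by requiring that $H_P$ act on the fiber $L_P$ by $\tau_P^{w_P}$. If $H=\langle g\rangle$ has order $N$, we call $\ell$ \emph{admissible} if exactly two weights are nonzero, both occur at fixed points of $g$, and both are prime to $N$.

\begin{thm}\label{character}
In the situation of Theorem \ref{table}, let $N>1$. Then
\[
\Tr\bigl(g^*,H^0(\cO_R)\bigr)=\sum_{\ell\ \mathrm{admissible}}r_\ell\prod_{w_P\ne0}\ \prod_{j=1}^{w_P-1}\frac{1-\nu_P^{-j}}{1-\nu_P^{j+1}},
\]
where $\nu_P$ is the $N$-th root of unity with $\nu_P^{w_P}=\tau_P(g)$, and
\begin{equation}\label{product}
r_\ell=[q^d]\ \frac1{\phi(q)^{24}}\prod_P\frac{\phi(q)^{m_P}}{\phi(q^{m_P})}\prod_{w_P\neq0}\phi(q^{m_P})^2K_{m_P,w_P}(q).
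\end{equation}
For $N=2,3,4,6$ the trace equals the length of $R^g$.
\end{thm}

Both theorems come from a count of all curves with rational quotient. Let $C\in|\ell|$ be reduced, with normalization $f\colon\tC\to C$. Over each branch point of $\tC\to\tC/H$ choose a point $p$ mapping to one of the points $P$. Let $k$ be the order of $H_p$, and let $\xi$ be a local parameter at $p$ which is an eigenvector. Then $x$ transforms under $H_p$ like $\xi^s$ for a unique $0<s<k$, which is prime to $k$. Give the branch point the label $(P,i)$ with $i=sm_P/k$.

\begin{defn}
The \emph{type} $\ba=(a_{P,i})$ of $C$ records the number of branch points with each label. The curve $C$ is \emph{regular} if $x$ and $y$ vanish to orders exactly $s$ and $k-s$ at each such $p$, and at every point with trivial stabilizer $f$ is an immersion into the free locus. A type has \emph{genus zero} if
\[
\sum_{P,i}a_{P,i}\Bigl(1-\frac{\gcd(i,m_P)}{m_P}\Bigr)=2-\frac2{|H|}.
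\]
\end{defn}

Take variables $z_P=(z_{P,c})_{c\in\bbz/m_P}$ with $\prod_cz_{P,c}=1$. Their elementary symmetric functions $\sigma_{P,i}$, $0<i<m_P$, are algebraically independent. Put $\sigma^\ba=\prod\sigma_{P,i}^{a_{P,i}}$ and
\[
\theta_{m,w}(q;z)=\sum_{k\in\bbz^m,\ \sum k_c=w}\ \prod_c q^{k_c(k_c-1)/2}z_c^{k_c}.
\]
In Section 3 we define integers $\mu_\ba(C)\ge0$. They count the curves of type $\ba$ with rational quotient into which $C$ splits under a general equivariant perturbation of the family $|\ell|$.

\begin{thm}\label{master}
Suppose that $d\geq 0$ and that $C/H$ is integral for every $C\in|\ell|$. Then
\begin{equation}\label{main}
\sum_{C}\sum_\ba\mu_\ba(C)\,\sigma^\ba=[q^d]\ \frac1{\phi(q)^{24}}\prod_P\theta_{m_P,w_P}(q;z_P),
\end{equation}
where $C$ runs over the finitely many members of $|\ell|$ with $\tC/H\cong\bbp^1$. For such a curve:
\begin{enumerate}
\item If $C$ has type $\ba$, then $\mu_\ba(C)\ge1$.
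\item If $C$ is regular of type $\ba$, its total contribution is $\sigma^\ba$.
\item If $C$ is integral and $\ba$ has genus zero, then $\mu_\ba(C)$ is the length of $R^H$ at $C$ when $C$ is rational of type $\ba$, and is $0$ otherwise.
\end{enumerate}
\end{thm}

\begin{cor}\label{marks}
Let $G$ be any finite symplectic group preserving an integral system $|L|$, and let $H\subset G$ be a subgroup. If $H$ does not embed in $PGL_2(\bbc)$, then $R^H$ is empty. Otherwise Theorem \ref{master} applies, and $\len R^H$ is the sum of the coefficients of $\sigma^\ba$ in \eqref{main}, over all $\ell$ and all $\ba$ of genus zero. If the rational curves in $|L|$ are nodal, these numbers determine the $G$-set that they form.
\end{cor}

Zhan's trace is obtained by setting every $z_{P,c}=1$.

\begin{cor}\label{zhan}
In Theorem \ref{master}, let $H=\langle g\rangle$ have order $N$, and let $C\in|\ell|$ be integral. Then
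\[
\sum_j(-1)^j\Tr\bigl(g,H^j(\overline{J^nC})\bigr)=\frac1{N^2}\sum_\ba\mu_\ba(C)\prod_{P,i}\binom{m_P}{i}^{a_{P,i}}.
\]
This is positive if $\tC/\langle g\rangle$ is rational, and zero otherwise.
\end{cor}

The vanishing was shown for nodal curves in \cite{Zha21}. Our restriction to symplectic actions costs nothing in large genus.

\begin{prop}\label{bounded}
There is an absolute constant $n_0$ such that every automorphism of finite order preserving an integral linear system of dimension $n>n_0$ on a K3 surface is symplectic.
\end{prop}

We do not treat non-symplectic elements for $n\le n_0$. Nor do we prove a version of \eqref{main} for groups with non-cyclic point stabilizers; such groups preserve no integral rational curve.

\begin{remark}
Formulas of the shape ``theta function over $\Delta$'' for virtual counts of invariant curves are due to Bryan and Pietromonaco. They treat involutions in \cite{BP22} and have proposed an extension to other orbifold K3 surfaces; see also \cite{Pie20}, \cite{Pie22}. We claim no novelty for that shape, or for the virtual form of the case $N=2$. What we add is the proof that the coefficients count curves with nonnegative multiplicities for arbitrary singularities, the identification with lengths and traces on $R$, and the resulting closed formulas. Lemma \ref{hilb} is a weighted form of a computation in \cite{BG19}. The perturbation argument follows \cite{FGS99} and \cite{She12}, and Lemma \ref{values} and Proposition \ref{global} adapt arguments of \cite{Bea99}.
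\end{remark}

Section 2 computes the right side of \eqref{main} from Hilbert schemes. Section 3 defines the multiplicities and compares them with $R$. Section 4 connects the two through compactified Jacobians. Section 5 proves the results above and gives three examples. In Sections 2--4, $H$ and $\ell$ are as in Theorem \ref{master}. We write $e$ for the Euler characteristic and $\int\cdot\,de$ for integration against it.

\section{Hilbert schemes of points}

Fix $P$ and drop it from the notation. For a finitely generated equivariant torsion module $F$ over $\bbc\{x,y\}$, the virtual representation $\sum(-1)^i\operatorname{Tor}_i(F,\bbc)$ has dimension zero. The group of such virtual representations is generated by the $\tau^{c+1}-\tau^c$, with the single relation that their sum vanishes. Sending $\tau^{c+1}-\tau^c$ to $z_c$ gives a monomial $\wt(F)$. It is multiplicative in exact sequences and locally constant in flat families.

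A local equation of $C\in|\ell|$ transforms by $\tau^{-w}$. So Koszul resolutions give
\begin{equation}\label{weights}
\wt(\cO_{C,P})=z_{-1}\cdots z_{-w},\qquad \wt(\bbc\otimes\tau^c)=z_{c-1}/z_c .
\end{equation}
For an equivariant torsion sheaf, $\wt$ denotes the product over all $P$.

\begin{lemma}\label{hilb}
Let $\cH$ be the space of invariant finite subschemes $Z\subset S$ with $\dim H^0(L|_Z)^H=d$, and put
\[
u(Z)=\wt(\cO_Z)^{-1}\prod_Pz_{P,-1}\cdots z_{P,-w_P}.
\]
Then $\cH$ has finitely many components, and $\int_\cH u\,de$ is the right side of \eqref{main}.
\end{lemma}

\begin{proof}
Let $q$ record $\dim H^0(L|_Z)^H$, and decompose $Z$ according to its support. Let $X^\circ$ be the smooth locus of $S/H$. The free locus contributes $\phi(q)^{-e(X^\circ)}$ by G\"ottsche's formula \cite{GS93}. At $P$, the torus scaling $x$ and $y$ reduces the integral to a sum over monomial ideals.

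Encode a monomial ideal by its staircase, a lattice path that comes down the $y$-axis and leaves along the $x$-axis. Each step raises $i-j$ by one, where $(i,j)$ is the position. Put a bead at $c\in\bbz$ if the step from $c$ to $c+1$ is vertical. The unit ideal has beads at all $c<0$. Removing a generator $x^iy^j$ with $i-j=c$ moves a bead from $c-1$ to $c$. This multiplies $u$ by $z_c/z_{c-1}$, and it raises the exponent of $q$ exactly when $c\equiv-w \pmod m$. Thus, if position $c$ has level $\lfloor(c+w)/m\rfloor$, the exponent of $q$ is the total increase in level.

In each residue class $c$, the beads are obtained by filling all levels below some integer $k_c$ and then displacing them by a partition. The only constraint is $\sum k_c=w$. Hence $P$ contributes $\theta_{m,w}(q;z)/\phi(q)^m$, and only finitely many ideals occur for each power of $q$. Finally, $e(X^\circ)+\sum m_P=24$ because the minimal resolution of $S/H$ is a K3 surface.
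\end{proof}

The \emph{minimal type} of $\ell$ has one branch point with label $(P,w_P)$ for each nonzero weight, and no others.

\begin{lemma}\label{minimal}
If $\sigma^\ba$ occurs on the right side of \eqref{main}, then $\sum_iia_{P,i}\equiv w_P\pmod{m_P}$ for all $P$. For the minimal type the coefficient is the number $r_\ell$ of \eqref{product}.
\end{lemma}

\begin{proof}
The congruence follows by multiplying all $z_c$ by an $m$-th root of unity. Put $E(X)=1+\sigma_1X+\dots+\sigma_{m-1}X^{m-1}+X^m$ and $E^*(X)=X^mE(1/X)$. Jacobi's triple product identity gives
\[
\sum_{w\in\bbz}\theta_{m,w}X^w=\phi(q)^m\prod_{k\ge0}E(Xq^k)E^*(q^{k+1}/X).
\]
Write $\langle Y\rangle=\prod_{k\ge0}(1-Yq^{mk})(1-q^{m(k+1)}/Y)$. Its constant term in $Y$ is $1/\phi(q^m)$. At $\sigma=0$ the product above is $\phi(q)^m\langle-X^m\rangle$, so $\theta_{m,0}$ takes the value $\phi(q)^m/\phi(q^m)$. For $0<w<m$, the derivative of the product in $\sigma_w$ at $\sigma=0$ is
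\[
\phi(q)^m\langle-X^m\rangle\sum_{k\in\bbz}\frac{X^wq^{kw}}{1+X^mq^{mk}}
=\phi(q)^m\phi(q^m)^2X^w\frac{\langle-X^mq^w\rangle}{\langle q^w\rangle},
\]
by Kronecker's case of Ramanujan's ${}_1\psi_1$ sum \cite[\S5.2]{GR04}. The coefficient of $X^w$ is $\phi(q)^m\phi(q^m)K_{m,w}(q)$. Now multiply over $P$.
\end{proof}

\section{Equivariant deformations of curves}

Fix $C_b\in|\ell|$. Embed $S$ equivariantly in a projective space so that $H^1(C_b,\cO(1))=0$. Let $V$ be a small invariant analytic neighborhood of $b=[C_b]$ in the Hilbert scheme of that projective space. The curves $C_v$, $v\in V$, are reduced and locally planar, and $H^1(C_v,\cO(1))=0$. Hence $V$ is smooth, and $T_vV$ surjects onto the first order deformations of the singularities of $C_v$. The fixed locus $V^H$ is smooth and contains a neighborhood $B$ of $b$ in $|\ell|$. After shrinking, write $V^H=B\times W$ with $B=B\times\{0\}$.

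The coordinates $x,y$ at a point $P\in C_b$ extend equivariantly to the family over $V^H$, and embed it near $P$ in $\bbc^2\times V^H$. A point of $C_v$ with nontrivial stabilizer is a translate of the origin of one of these charts. So types, regularity and $\wt$ make sense for all $v\in V^H$.

The quotients $C_v/H$ form a flat family of integral curves. Their arithmetic genus is $d$, because $T_bB=H^0(\omega_{C_b})^H$. Let $C=C_v$, and let $h$ be the genus of $\tC/H$. The map $H^1(\omega_{\tC})^H\to H^1(\omega_C)^H$ is an isomorphism of lines. Therefore
\begin{equation}\label{adjoint}
H^0(\omega_C)^H\longrightarrow H^0(\omega_C/f_*\omega_{\tC})^H
\end{equation}
is surjective, and its target has dimension $d-h$.

Let $\tV\to V$ be the space parametrizing the curves $C_v$ together with a simultaneous normalization. It is bijective onto $V$. It is smooth: locally on the curve, deforming the normalization map is the same as deforming the parametrizations of the plane branches, which is unobstructed \cite[Chapter II, \S2]{GLS07}, \cite{FGS99}. On $\tV^H$, both $h$ and the type are locally constant.

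\begin{lemma}\label{tangent}
Let $f\colon\tC\to C$ be a point of $\tV^H$. For $p\in\tC$, let $r_p$ be the multiplicity of the branch and $\nu_p$ the character of $H_p$ on a local parameter. Then, as virtual representations,
\[
T^*\tV-T^*V+H^0(\omega_C/f_*\omega_{\tC})^*=\sum_{p\in\tC/H}\operatorname{Ind}_{H_p}^H\sum_{j=1}^{r_p-1}(\nu_p^{j+1}-\nu_p^{-j}).
\]
The trivial representation has multiplicity zero on the right.
\end{lemma}

\begin{proof}
Put $D=\sum(r_p-1)p$. The kernel of $T\tV\to TV$ consists of the deformations of $f$ with $C$ fixed. It is $H^0(T_{\tC}(D)|_D)$, which is dual to $H^0(\omega_{\tC}^{\otimes2}|_D)$.

A deformation $\Phi+\varepsilon\Psi$ of a local equation comes from a deformation of the parametrization exactly when $\Psi\in(\Phi_x,\Phi_y)\cO_{\tC}$. Multiplication by the generator $dx/\Phi_y$ of $\omega_C$ turns this ideal into $f_*\omega_{\tC}(-D)$. The identification is equivariant because $dx\wedge dy$ is invariant. So the cokernel of $T\tV\to TV$ is $H^0(\omega_C/f_*\omega_{\tC}(-D))$. The bases $\xi^{j-1}d\xi^2$ of $\omega_{\tC}^{\otimes 2}|_D$ and $\xi^{j-1}d\xi$ of $\omega_{\tC}|_D$ now give the formula.

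If $H_p$ is trivial, the inner sum is zero. If $|H_p|=k>1$, then $r_p$ is prime to $k$, since $H_p$ acts faithfully on $x$ and on $y$. So the intervals $[2,r_p]$ and $[1,r_p-1]$ contain the same multiples of $k$.
\end{proof}

Let $\Sigma\subset V^H$ be the locus where $h=0$. It is closed, by semicontinuity of the geometric genus. By Lemma \ref{tangent} and \eqref{adjoint}, it has pure codimension $d$. Only finitely many members of $|\ell|$ have $h=0$, since $S/H$ is not uniruled. After shrinking, $\Sigma$ is therefore either empty, or finite over $W$ with $\Sigma\cap B=\{b\}$ and $\dim\Sigma=\dim W$.

\begin{defn}
$\mu_\ba(C_b)$ is the number of points of type $\ba$ in a general fiber of $\Sigma\to W$. Equivalently, it is the intersection multiplicity at $b$ of $B$ with the closure of the type $\ba$ locus of $\Sigma$.
\end{defn}

Proposition \ref{local} will show that this is independent of the choices. If $b\in\Sigma$ has type $\ba$, the germ of $\tV^H$ over $b$ maps onto a neighborhood of $0\in W$. This proves Theorem \ref{master}(1).

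\begin{lemma}\label{dense}
Regular curves are dense in $\tV^H$.
\end{lemma}

\begin{proof}
Let $f\colon\tC\to C$ be a point of $\tV^H$. Take small equivariant plane charts around the singular and non-free points of $C$. Their preimage is a union of discs. We perturb $f$ on one disc in each orbit and transport the perturbation by $H$. If the disc has trivial stabilizer, we add an affine function of $\xi$. Otherwise we add $(\alpha\xi^s,\beta\xi^{k-s})$.

For almost all coefficients, neither the new map nor its derivative vanishes at a point with trivial stabilizer, since each vanishing is two conditions on one variable. The orders at the other points are $s$ and $k-s$.

For small coefficients the map remains an embedding near the boundaries of the discs. Gluing the images to the rest of $C$ gives a flat family of curves with $H$-action, normalized by $\tC$. On each chart $\cO(1)$ is equivariantly trivial up to a character, so it extends to the family. Its sections extend equivariantly because $H^1(C,\cO(1))=0$. Hence the family lies in $\tV^H$.
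\end{proof}

\begin{lemma}\label{length}
Theorem \ref{master}(3) holds. Moreover, let $H=\langle g\rangle$ have order $N>1$, and let $C_b$ be integral and rational, with labels $(P_1,i_1)$ and $(P_2,i_2)$. Define $N$-th roots of unity by $\nu_k^{i_k}=\tau_{P_k}(g)$. Then
\[
\Tr(g^*,\cO_{R,b})=\len(\cO_{R^g,b})\prod_{k=1}^2\ \prod_{j=1}^{i_k-1}\frac{1-\nu_k^{-j}}{1-\nu_k^{j+1}}.
\]
\end{lemma}

\begin{proof}
If $C_b$ is integral, so are all $C_v$. By Riemann--Hurwitz, the points of $\Sigma$ whose type has genus zero are the rational curves. The genus zero part of $\tV$ is proper over $V$, since a genus zero stable map of degree one onto an integral curve has irreducible domain. So there are no such points near $b$ unless $C_b$ is rational. In that case they all come from the germ of $\tV^H$ over $b$, and have the type of $C_b$.

Suppose that $C_b$ is rational. Choose an equivariant submersion from $V$ to a representation $U$ with zero fiber $|L|\cap V$; we may take $W$ open in $U^H$. Then $R$ is locally the zero fiber of $\tV\to U$, and $R^H$ is that of $\tV^H\to W$. The latter is a finite map of smooth germs of equal dimension, hence flat. This proves (3).

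For the trace, put $A=\cO_{\tV,b}$ and let $I$ be the ideal of $\tV^g$. Write $\det'$ for the determinant of $1-g^*$ on the sum of the nontrivial eigenspaces. We compute the alternating trace on $\operatorname{Tor}^A_\bullet(\cO_{R,b},A/I)$ with the Koszul resolution of each argument. On $\tV^g$ the non-invariant equations of $R$ vanish, and the invariant ones form a regular sequence defining $R^g$. So
\[
\Tr(g^*,\cO_{R,b})\,{\det}'(T^*\tV)=\len(\cO_{R^g,b})\,{\det}'(U^*).
\]
Since $T_b|L|=H^0(\omega_{C_b})=H^0(\omega_{C_b}/f_*\omega_{\bbp^1})$, the difference $T^*\tV-U^*$ is given by Lemma \ref{tangent}. Only the two fixed points of $g$ on $\bbp^1$ contribute. At the $k$-th one $r_p\equiv\pm i_k\pmod N$, and the inner sum in that lemma depends only on $\pm r_p$ modulo $N$.
\end{proof}

\section{Compactified Jacobians}

For $v\in V^H$, consider the equivariant torsion-free sheaves $F$ on $C_v$ that have rank one on every component. They are modules over the skew group algebra $\cO_{C_v}\rtimes H$ on the integral curve $C_v/H$. They are generically simple, hence stable. So they have a relative moduli space, projective for each value of $\chi(F)$ \cite[Theorem 4.7]{Sim94}. Let $M\to V^H$ be the open and closed part where
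\begin{equation}\label{degree}
\chi(F\otimes\omega_{C_v})^H=-1.
\end{equation}
Twisting by a free orbit of smooth points raises $\chi(F)$ by $|H|$, raises the left side of \eqref{degree} by one, and preserves $\wt$. So we get an isomorphic space if we replace \eqref{degree} by $0\le\chi(F)<|H|$. In particular $M$ is proper over $V^H$. Define
\[
\psi(C_v)=\int_{M_v}\wt(F)\,de .
\]

\begin{lemma}\label{smooth}
Along $M_b$, the space $M$ is smooth and $M\to W$ is a submersion.
\end{lemma}

\begin{proof}
We use the deformation theory of \cite[\S\S A--C]{FGS99}. Locally $F$ is the cokernel of a square matrix whose determinant is an equation of the curve. Local deformations of the pair $(C,F)$ are obtained by deforming the matrix, so they are unobstructed. There is no obstruction to globalizing them on a curve, or to extending the embedding.

The first order changes of the equation that arise form the ideal of submaximal minors. This ideal is the image of $F\otimes F^\vee\to\cO_C$. It contains the conductor $\mathfrak c$, because if $F\subset\cO_{\tC}$ generates $\cO_{\tC}$, then $\mathfrak c\subset F^\vee$ and $\mathfrak cF=\mathfrak c$. Note that $\mathfrak c\,\omega_C=f_*\omega_{\tC}$.

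Averaging over $H$, we find that $M$ is smooth, and that the image of its tangent space in $T_bV^H$ contains the kernel of the map to $H^0(\omega_C/f_*\omega_{\tC})^H$. By \eqref{adjoint}, $T_bB$ surjects onto this last space. So $M\to V^H$ is transverse to $B$.
\end{proof}

\begin{lemma}\label{values}
Let $C=C_v$. If $v\notin\Sigma$, then $\psi(C)=0$. If $v\in\Sigma$ and $C$ is regular of type $\ba$, then $\psi(C)=\sigma^\ba$.
\end{lemma}

\begin{proof}
Attach to $F$ the equivariant line bundle $\Lambda=f^*F/\text{torsion}$. Its equivariant automorphisms are scalars. So the sheaves with a given $\Lambda$ correspond to the invariant $\cO_C$-submodules of $f_*\Lambda$ that generate $\Lambda$. These contain $\mathfrak c\Lambda$, and form a product of locally closed subsets of Grassmannians, one for each orbit of singular points.

An equivariant line bundle on $\tC$ is determined, up to a unique twist by $\Pic(\tC/H)$, by the characters of the stabilizers over the branch points. These characters are arbitrary. A twist changes neither the space of submodules nor $\wt$, and adds its degree to the left side of \eqref{degree}. If $h>0$, then $e(\Pic^0(\tC/H))=0$, so $\psi(C)=0$.

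If $h=0$, condition \eqref{degree} fixes the twist. So $\psi(C)$ is a product of local factors, one for each orbit of points of $C$. Each factor is the sum, over local choices of $\Lambda$, of the integral of $\wt$ over the generating invariant submodules. A torus acts on these submodules by scaling $\Lambda$ independently on each orbit of branches. Its fixed points are the direct sums. Hence each factor is a product over the orbits of branches. A smooth branch at a free point contributes $1$.

It remains to treat one regular orbit of branches with label $(P,i)$. On a branch, $x/\xi^s$ and $y/\xi^{k-s}$ are invariant units, hence power series in $xy$. Dividing $x$ and $y$ by these series, we may assume that the orbit is the curve $x^{m-i}=y^i$. Give $x$ and $y$ degrees $s$ and $k-s$.

In the total ring of fractions, the monomials indexed by $\bbz^2/(m-i,-i)$ span distinct eigenspaces of $H_P\times\bbc^*$ and form a topological basis. The $k$ choices of $\Lambda$ are the modules of elements of order at least $j$, for $0\le j<k$. Since $xy$ has degree $k$, localization with respect to $\bbc^*$ reduces the factor to a sum over monomial fractional ideals modulo multiplication by $xy$.

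The staircase of such an ideal is a lattice path with period $(m-i,-i)$. Modulo translation by $(1,1)$ it is determined by its beads, which form an arbitrary $i$-element subset $T\subset\bbz/m$. Its weight is $\prod_{c\in T}z_c$. Indeed, by \eqref{weights} this holds for the ring itself and is preserved by adding or removing a monomial. The sum of these weights is $\sigma_{P,i}$.
\end{proof}

\begin{prop}\label{local}
We have $\psi(C_b)=\sum_\ba\mu_\ba(C_b)\sigma^\ba$.
\end{prop}

\begin{proof}
Choose a closed ball $B_\varepsilon\subset B$ around $b$. For small $\varepsilon$, its preimage in $M$ retracts onto $M_b$, and $M|_B\to B$ is transverse to its boundary. By Lemma \ref{smooth} and Ehresmann's theorem for manifolds with boundary, the preimages of $B_\varepsilon\times\{\lambda\}$ form a trivial bundle over a neighborhood of $0\in W$. Since $\wt$ is locally constant,
\[
\psi(C_b)=\int_{B_\varepsilon\times\{\lambda\}}\psi(C_v)\,de
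\]
for small $\lambda$. The function $\psi$ is constructible. By Lemmas \ref{dense} and \ref{values}, it vanishes off $\Sigma$ and equals $\sigma^\ba$ at a general point of type $\ba$ on any component of $\Sigma$. For general $\lambda$ the slice meets $\Sigma$ only in such points.
\end{proof}

\begin{prop}\label{global}
We have $\int_{|\ell|}\psi\,de=\int_\cH u\,de$.
\end{prop}

\begin{proof}
Let $M_\ell\to|\ell|$ be the moduli space with fibers $M_b$. It is smooth by Lemma \ref{smooth}, and the left side is $\int_{M_\ell}\wt\,de$. A sheaf on $S$ determines its Fitting support, so the tangent space of $M_\ell$ at $F$ is $\operatorname{Ext}^1_S(F,F)^H$. Serre duality gives a nondegenerate $2$-form on $M_\ell$, as in \cite{Muk84}. The space $\cH$ is also smooth and symplectic, being a union of components of fixed loci in Hilbert schemes of $S$.

Let $\cI_k$ be the space of pairs $(C,Z)$ with $C\in|\ell|$, $Z\subset C$ finite and invariant, and $\dim H^0(L|_Z)^H=k$. For $F=I_{Z/C}$ we have $\chi(F\otimes\omega_C)^H=d-1-k$. Every nonzero equivariant map $F\to\cO_C$ is injective, since $C/H$ is integral. So the fibers of $(C,Z)\mapsto F$ are the projective spaces of
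\[
\operatorname{Hom}(F,\cO_C)^H=\bigl(H^1(F\otimes\omega_C)^H\bigr)^*.
\]
For large $k$ this map is a projective bundle over a smooth space, as for the usual Abel map \cite{AK80}. Adding general free orbits to $Z$ identifies each germ of $\cI_d\times\bbc^{k-d}$ with a germ of $\cI_k$. Hence $\cI_d$ is smooth.

Now consider $M_\ell\leftarrow\cI_d\to\cH$. The fibers on the left are nonempty projective spaces by \eqref{degree}. The fibers on the right are $\bbp(H^0(I_Z\otimes L)^H)$, which are nonempty because $\dim H^0(L)^H=d+1$. So both maps are bijective on connected components. Also $\wt(F)=u(Z)$ by \eqref{weights}.

The components of $M_\ell$ and $\cH$ have trivial canonical bundle, so they are not uniruled. Each of the two maps therefore contracts the general fiber of the other, and corresponding components are birational. Birational smooth projective varieties with trivial canonical bundle have equal Betti numbers \cite{Bat99}, which finishes the proof.
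\end{proof}

\section{Rational curves on surfaces}

\begin{proof}[Proof of Theorem \ref{master}]
Formula \eqref{main} follows from Propositions \ref{local} and \ref{global} and Lemma \ref{hilb}. Part (2) follows from Lemma \ref{values} and Proposition \ref{local}. Parts (1) and (3) were proved in Section 3.
\end{proof}

\begin{proof}[Proof of Corollary \ref{marks}]
Nontrivial elements of $H$ have finitely many fixed points. So $H$ acts faithfully on the normalization of an invariant rational curve. A non-cyclic finite subgroup of $SL_2(\bbc)$ has exactly one involution, while one of $PGL_2(\bbc)$ has several. Thus the point stabilizers are cyclic if $H\subset PGL_2(\bbc)$, and we apply Theorem \ref{master}(3). The theorem for the trivial group shows that $R$ is reduced at nodal curves. Finally, a finite $G$-set is determined by the numbers of fixed points of the subgroups of $G$.
\end{proof}

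\begin{proof}[Proof of Corollary \ref{zhan}]
Compactified Jacobians of different degrees are identified by tensoring with line bundles. This changes the action of $g$ by an element of the connected group $\Pic^0(C)$. So the alternating trace, which equals the Euler characteristic of the fixed locus, is independent of the degree. Each invariant sheaf has exactly $N$ linearizations. The description of $M$ by $0\le\chi(F)<N$ now shows that $\psi(C)$ at $z=1$ is $N^2$ times the trace. Apply Proposition \ref{local} and Theorem \ref{master}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{character}]
Put $H=\langle g\rangle$. Under either hypothesis, every invariant member of $|L|$ has integral quotient, and $L$ has no higher cohomology. The holomorphic Lefschetz formula, averaged over $H$, gives
\begin{equation}\label{RR}
d=1+\frac{n-1}N-Q(w),\qquad Q(w)=\sum_P\frac{w_P(m_P-w_P)}{2m_P}.
\end{equation}

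First, no linearization has all weights zero. In case (b), $L$ would descend to $S/H$. In case (a), \eqref{RR} would give $d\ge0$, and \eqref{product} would give $r_\ell>0$. By Lemma \ref{minimal} there would be an integral curve whose normalization is an unramified $H$-cover of $\bbp^1$, which is impossible.

An invariant integral rational curve has two branch points. Their labels $(P_1,i_1)$, $(P_2,i_2)$ have $m_{P_k}=N$ and $i_k$ prime to $N$. If $P_1=P_2$, then $i_1+i_2=N$, because $g$ has inverse eigenvalues at its two fixed points on $\bbp^1$. All weights would then vanish, by Theorem \ref{master}(1) and Lemma \ref{minimal}. So $P_1\ne P_2$, the linearization is admissible, and the curve has the minimal type.

Conversely, let $\ell$ be admissible. A member of $|\ell|$ with $k$ components has a local equation $\prod_{j<k}(g^j)^*\Phi$ at a fixed point $P$, where $\Phi$ is an eigenvector of $(g^k)^*$. Hence $k$ divides $w_P$, and so $k=1$. The minimal type has genus zero. By Theorem \ref{master}(3) and Lemma \ref{minimal}, the part of $R^g$ over $|\ell|$ has length $r_\ell$.

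Lemma \ref{length} now gives the trace. For $N=2,3,4,6$ the nonzero weights are $\pm1$ modulo $N$, and the products over $j$ equal $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{table}]
The case $N=1$ is Theorem \ref{master} for the trivial group. For $N>1$ we have just seen that $\len R^g=\sum r_\ell$, summed over admissible $\ell$. If the nonzero weights of $\ell$ are $a$ and $a'$, then \eqref{RR} reads
\begin{equation}\label{genus}
n=Nd+\delta_a+\delta_{a'},\qquad\delta_a=(a-1)(N-a-1)/2 .
\end{equation}
It remains to list the admissible linearizations.

We have $N\le8$, and symplectic automorphisms of orders $2,\dots,8$ have $8,6,4,4,2,3,2$ fixed points \cite{Muk88}. This determines the $m_P$. Let $\gamma$ be the weight vector of $\cO_S$ twisted by a faithful character. Its entries are units, and the Lefschetz formula gives $Q(\gamma)=2$. After reordering the points and exchanging $x$ with $y$ where needed, we obtain the following data.
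\begin{center}
\begin{tabular}{c||c|c}
$N$&$(m_P)$&$\gamma$\\ \hline\hline
$2$&$2$ (eight times)&all $1$\\
$3$&$3$ (six times)&all $1$\\
$4$&$4,4,4,4,2,2$&all $1$\\
$5$&$5,5,5,5$&$1,1,2,2$\\
$6$&$6,6,3,3,2,2$&all $1$\\
$7$&$7,7,7$&$1,2,4$\\
$8$&$8,8,4,2$&$1,3,1,1$
\end{tabular}
\end{center}
The linearizations of $L$ have weights $w+j\gamma$ with $j\in\bbz/N$. Since $d$ is an integer for each of them,
\begin{equation}\label{constraint}
\sum_Pw_P\gamma_P/m_P\in\bbz .
\end{equation}

\emph{The cases $N=2,3,4,6$.} By \eqref{genus}, an admissible linearization can exist only if $N\mid n$. The table shows that there is at most one. Suppose $N\mid n$. Since $h^0(L)=n+1$, some linearization has $d\ge n/N$, and then $Q(w)=1-1/N$. Listing the possible terms of $Q$, we find that this linearization is admissible, with two exceptions.

For $N=6$ we could have $Q=\frac14+\frac14+\frac13$, but this violates \eqref{constraint}. For $N=4$ we could have $w=(2,0,0,0,1,0)$ up to order. Then $r_\ell>0$ by \eqref{product}. As we are in case (a), there would be a connected $\bbz/4$-cover of $\bbp^1$ whose only branch points have index $2$, which is impossible. So there is exactly one admissible linearization when $N\mid n$.

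\emph{The case $N=5$.} Write $w_P=\gamma_P\lambda_P$. By \eqref{constraint}, after a twist $\lambda=(\alpha+\beta,0,\beta,\alpha)$. Here $(\alpha,\beta)\ne(0,0)$, and \eqref{RR} gives $n\equiv1-\alpha\beta\pmod5$. Admissible linearizations correspond to the values taken exactly twice by $\lambda$. There are two if $\alpha\beta=0$, one if $\alpha\beta=\pm1$, and none otherwise. By \eqref{genus}, for $n\equiv0,1,2$ the weights up to sign are $\{1,1\}$, $\{1,2\}$, $\{2,2\}$.

\emph{The case $N=7$.} With $\lambda$ defined in the same way, \eqref{constraint} reads $\lambda_1+4\lambda_2+2\lambda_3=0$. If two entries agree, all three do, and some twist has all weights zero. So the entries are distinct, and there are three admissible linearizations. For each of them $a\not\equiv\pm a'$ by \eqref{constraint}. By \eqref{genus}, $n\equiv2,3$ or $5\pmod7$, with weights $\{1,2\}$, $\{1,3\}$ or $\{2,3\}$ up to sign.

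\emph{The case $N=8$.} Two linearizations have weights of the form $(a,a',0,\epsilon)$, and only these can be admissible. Both are admissible if $a$ is odd and $\epsilon=0$, and otherwise neither is. By \eqref{constraint}, $a'\equiv5a+4\epsilon\pmod 8$. Now use \eqref{RR}. If $a$ is even, then $n$ is odd. If $a$ is odd and $\epsilon=1$, then $n\equiv2\pmod8$. If $a$ is odd and $\epsilon=0$, then $n\equiv4\pmod8$, and the weights are $\{1,3\}$ up to sign.

Substituting these lists in \eqref{product} and \eqref{genus} gives the stated series. To simplify them, write $\phi_k=\phi(q^k)$ and use
\[
K_{2,1}=\frac{\phi_2^2}{\phi_1^2},\quad K_{3,1}=\frac{\phi_3}{\phi_1},\quad K_{4,1}=K_{8,1}K_{8,3}=\frac{\phi_2}{\phi_1},\quad K_{6,1}=\frac{\phi_2\phi_3}{\phi_1\phi_6}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{bounded}]
If $g$ is not symplectic, then $T=H^2(S,\bbz)^g$ is a hyperbolic sublattice of $\Pic(S)$ containing $L$. Its discriminant group is killed by the order of $g$, which is bounded. So there are finitely many possibilities for $T$.

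By reduction theory, the positive cone of $T$ is covered by the translates, under isometries of $T$, of finitely many rational polyhedral cones contained in its closure \cite[Chapter II]{AMRT10}. By Gordan's lemma, all but finitely many lattice points of each such cone are sums of two nonzero lattice points of that cone. Nonzero classes in the closed positive cone are effective by Riemann--Roch. Hence $|L|$ is not integral once $L^2$ is large.
\end{proof}

{\bf Example 1 ($\bbz/2\bbz$, genus 2).} Take the double plane of \cite[Example 3]{Zha21}, and write $\sigma_j=\sigma_{P_j,1}$. One linearization has $d=1$ and two nonzero weights. The other has $d=0$ and six. Modulo $q^2$ we have $\theta_{2,0}=1+(\sigma^2-2)q$ and $\theta_{2,1}=\sigma$. So \eqref{main} gives
\[
\sigma_1\sigma_2(12+\sigma_3^2+\dots+\sigma_8^2)\qquad\text{and}\qquad\sigma_3\cdots\sigma_8 .
\]
These are the twelve rational curves, six curves of genus one and one curve of genus two found there by hand. Corollary \ref{zhan} gives the trace $(12\cdot4+6\cdot16+64)/4=52$.

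\medskip
{\bf Example 2 ($\bbz/2\bbz$, reducible curves).} Let $g$ be translation by a $2$-torsion section of an elliptic K3 surface with eight fibers of type $I_1$ and eight of type $I_2$. The pencil of fibers is not integral, but Theorem \ref{master} applies, with $d=1$ and all weights zero. It gives $8+\sigma_1^2+\dots+\sigma_8^2$. The constant term counts the $I_2$ fibers, on which $g$ acts freely. The other terms count the $I_1$ fibers, whose nodes are the fixed points of $g$.

\medskip
{\bf Example 3 ($A_5$).} Let $A_5$ act symplectically and preserve an integral system $|L|$. The fixed point numbers give four orbits with $m_P=2$, three with $m_P=3$ and two with $m_P=5$. There is at most one linearization. An invariant rational curve has branch points of indices $2,3,5$, so it can exist only if exactly one weight of each kind is nonzero. In that case, let $a$ be the nonzero weight with $m_P=5$. All factors of \eqref{product} except $K_{5,a}$ cancel, and
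\[
\len R^{A_5}=[q^d]\prod_{j\ge0}\frac1{(1-q^{5j+a})(1-q^{5j+5-a})}.
\]
Thus the icosahedral rational curves are counted by the partitions of $d$ into parts congruent to $\pm a$ modulo $5$. Here $n=60d$ if $a\equiv\pm1$, and $n=60d+12$ if $a\equiv\pm2$.

\end{document}
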